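\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Stability and Giant Cycles from One Inequality]{Voronoi Percolation: Stability and Giant Cycles from One Influence Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Schweinhart and Shuman about Voronoi percolation on a torus. The first says that a small increase of $p$ makes room for a topologically stable set of red cells. The second says that $i$-dimensional giant cycles on the $2i$-dimensional torus appear sharply at $p=1/2$. Both are derived from one elementary bound on the influence of a cube of unit size, and the second no longer needs the first. We also obtain stability at a polylogarithmic scale and a critical window of width $O(1/\log N)$.
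\end{abstract}

\maketitle

\section{Introduction}

In Voronoi percolation, each cell of a Poisson--Voronoi mosaic is colored red with probability $p$, independently of the others. Bollob\'as and Riordan~\cite{BR} showed that the planar model has critical probability $1/2$. On a torus of higher dimension one can ask instead when the red region contains a \textbf{giant cycle}, meaning a cycle that does not bound in the torus. This question goes back to Bobrowski and Skraba~\cite{BS1,BS2}. In the middle dimension the threshold is again $1/2$. Duncan, Kahle, and Schweinhart~\cite{DKS} proved this for two lattice models, and Schweinhart and Shuman~\cite{SS} proved it for Voronoi percolation, by way of a coupling theorem that extends one from~\cite{BR}. We reprove both results of~\cite{SS}.

Fix $d\geq 2$, and let $\T=\R^d/(2N\mathbb{Z})^d$. Take a Poisson process $Z$ of unit intensity on $\T$ and put each of its points in $R$ independently with probability $p$. The points of $R$ are red and those of $B=Z\setminus R$ are blue. For $W\subset Z$, write $U(W,Z)$ for the union of the closed Voronoi cells of the points of $W$. A \textbf{$\delta$-perturbation} is a bijection $\zeta:Z\to Z'$ that moves each point by less than $\delta$. As in~\cite{SS}, $W$ is \textbf{$\delta$-good} if for every such $\zeta$ there is a homeomorphism $\bar\zeta$ of $\T$ that carries $U(W,Z)$ onto $U(\zeta(W),\zeta(Z))$.

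\begin{theorem}\label{thm:coupling}
Fix $0\leq p<p+\epsilon\leq 1$, and let $\delta=(\log N)^{-3(d+3)^2}$. Voronoi percolations $(Z_1,R_1)$ and $(Z_2,R_2)$ with parameters $p$ and $p+\epsilon$ can be coupled so that, with probability tending to $1$ as $N\to\infty$, some $W\subset R_2$ is $\delta$-good in $Z_2$ and satisfies
\[U(R_1,Z_1)\subset U(W,Z_2)\subset U(R_2,Z_2).\]
\end{theorem}

Theorem~1 of~\cite{SS} is this statement with $N^{-\epsilon_0}$ in place of $\delta$, for any fixed $\epsilon_0>0$. It follows from ours, since $N^{-\epsilon_0}<\delta$ for large $N$.

Now take homology with coefficients in a field $\F$. Let $A$ be the event that the map $H_i(U(R,Z))\to H_i(\T)$ is nonzero, and $S$ the event that it is onto. The next statement contains Theorem~2 of~\cite{SS}.

\begin{theorem}\label{thm:giant}
Let $d=2i$ and $\operatorname{char}\F\neq2$. As $N\to\infty$, we have $\P_p(A)\to0$ if $p<1/2$ and $\P_p(S)\to1$ if $p>1/2$. This remains true when $p$ depends on $N$, provided that $|p-1/2|\log N\to\infty$.
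\end{theorem}

To our knowledge, \cite{SS} contains the only earlier proof of either theorem. That proof classifies nearly degenerate tuples of points and groups them into clusters. It controls the clusters with a maximal degree theorem~\cite{BC} and a Delaunay stability theorem~\cite{BDG}, and builds a coupling one cluster at a time. Theorem~\ref{thm:giant} is then obtained from a very fine discretization. We use none of these steps.

Our starting point is that a bounded red neighborhood of a unit cube is at least as helpful as anything that could be placed inside the cube. The Harris inequality turns this into a bound on the influence of the cube (Proposition~\ref{prop:influence}). A standard influence theorem then applies directly to the continuum model and gives Theorem~\ref{thm:giant}. For Theorem~\ref{thm:coupling}, we obtain $Z$ by thinning a much denser process. Given the dense process, the points that could cause instability form a fixed sparse set. The same bound shows that forbidding them to be red costs less than we gain by raising $p$.

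Several ingredients have precedents. Duminil-Copin, Raoufi, and Tassion~\cite{DRT} compare the influences of boxes with the derivative in $p$, in the limit of small boxes. Vanneuville~\cite{V} studies pivotal boxes of fixed size in the plane, and uses dense configurations to screen one region from another. Thinning a denser Poisson process is a device of~\cite{ABGM}, applied to Voronoi percolation in~\cite{AB}. Trading one parameter against another is the method of Aizenman and Grimmett~\cite{AG}; see~\cite{DS} for an interpolation argument in Voronoi percolation. The combination of duality and symmetry in Section~\ref{sec:giant} is that of~\cite{DKS}.

\section{Background}

\subsection{Voronoi percolation}
Throughout, $N$ is large and $L=\log N$. Constants $c,C>0$ depend only on $d$ unless stated otherwise. We identify balls of radius at most $4L$ in $\T$ with Euclidean balls. A finite set is in \textbf{general position} if, within each such ball, any $d+1$ or fewer of its points are affinely independent and no $d+2$ lie on a sphere. Poisson processes have this property almost surely. A set is \textbf{$L$-dense} if it comes within distance $L$ of every point of $\T$. The process $Z$ is $L$-dense with probability $1-o(1)$, because $\T$ is covered by $O(N^d)$ balls of radius $L/2$, each empty with probability $e^{-cL^d}$.

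A \textbf{configuration} is a pair $\omega=(R,B)$ of finite subsets of $\T$. Its red region is
\[U(\omega)=\{x:\dist(x,R)\leq\dist(x,B)\},\]
or the empty set if $R=\varnothing$. A function of $\omega$ is \textbf{increasing} if adding a red point or deleting a blue point never lowers it. An event $X$ is \textbf{monotone} if $\omega\in X$ and $U(\omega)\subset U(\omega')$ imply $\omega'\in X$. Monotone events are increasing.

When both colors are present, $U(\omega)=\{g\leq0\}$ for the function
\[g(x)=\dist(x,R)^2-\dist(x,B)^2.\]
Suppose both distances are at most $2L$. Near $x$, each term is a minimum of finitely many quadratics. So along a smooth curve passing through $x$ with velocity $v$, each one-sided derivative of $g$ at $x$ equals
\begin{equation}\label{eq:derivative}
-2\,v\cdot(r-b)
\end{equation}
for some $r$ closest to $x$ in $R$ and some $b$ closest to $x$ in $B$.

\subsection{Homological percolation}
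For $P\subset\T$, let $V_i(P)$ be the image of $H_i(P)\to H_i(\T)$. The space $H_i(\T)=\Lambda^i\F^d$ has dimension $\binom di$. With $V=V_i(U(\omega))$, we have $A=\{V\neq0\}$ and $S=\{V=H_i(\T)\}$. This is the meaning of $S$ in~\cite{DKS} and in the introduction of~\cite{SS}. Both events are monotone and invariant under translations.

\subsection{Probabilistic tools}
Partition $\T$ into a grid of $n$ congruent half-open cubes with side length in $[1/2,1]$. The word \textbf{cube} will always mean one of these. We use two kinds of \textbf{product model}. One is Voronoi percolation $\P_p$. In the other, each site of a fixed finite subset of $\T$ is independently blue, absent, or red, with probabilities that may depend on the site. In both, the contents of different cubes are independent. Both also satisfy the \textbf{Harris inequality}: increasing square-integrable functions have nonnegative covariance (see~\cite{Harris} and \cite[Theorem~20.4]{LP}).

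\begin{definition}[Influence]
For an event $X$ and a cube $Q$, let $\pi_Q(\omega)$ be the probability that $X$ occurs when the contents of $Q$ are resampled and the rest of $\omega$ is kept. The \textbf{influence} of $Q$ is $I_Q(X)=\P(0<\pi_Q<1)$.
\end{definition}

The following theorem is due to Bourgain, Kahn, Kalai, Katznelson, and Linial~\cite{BKKKL}. The form we quote, with influence defined as above, is in~\cite[Section~2]{GJN}.

\begin{theorem}[BKKKL]\label{thm:bkkkl}
For every event $X$ in a product of $n$ copies of a probability space, some coordinate has influence at least $c\,\P(X)(1-\P(X))(\log n)/n$, where $c>0$ is absolute.
\end{theorem}

\begin{theorem}[Strassen~\cite{Strassen}]\label{thm:strassen}
Let $\mu,\nu$ be probability measures on a finite set with a preorder $\preceq$. If $\mu(X)\leq\nu(X)$ for every upward closed set $X$, then $\mu$ and $\nu$ have a coupling supported on $\{(\omega,\omega'):\omega\preceq\omega'\}$.
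\end{theorem}

\subsection{Paper outline}
Section~\ref{sec:influence} proves the influence inequality. Sections~\ref{sec:fragile} and~\ref{sec:topology} show that ``fragile'' points are rare and that a set avoiding them is good. Theorem~\ref{thm:coupling} follows in Section~\ref{sec:coupling}. Theorem~\ref{thm:giant} is proved in Section~\ref{sec:giant}, which relies only on the present section and Section~\ref{sec:influence}.

\section{Influence of a cube}\label{sec:influence}

Call a cube \textbf{purely red} if it contains a red point and no blue point, and define \textbf{purely blue} in the same way. The aim of this section is the following bound.

\begin{proposition}\label{prop:influence}
Consider a product model in which each cube is purely red with probability at least $a>0$, and purely blue with probability at least $a$. Then every monotone event $X$ satisfies
\[\sum_Q I_Q(X)\leq C(d,a)\,\Cov\bigl(\one_X,\,|R|-|B|\bigr).\]
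\end{proposition}

Let $Q^*$ be the union of the cubes at distance at most $3\sqrt d$ from $Q$. It consists of $m\leq C$ cubes. Let $G^+$ be the event that all of them are purely red, and $G^-$ the event that all are purely blue.

\begin{lemma}\label{lem:shield}
Suppose that $\omega'$ agrees with $\omega$ outside $Q$. If $\omega\in G^+$ then $U(\omega')\subset U(\omega)$. If $\omega\in G^-$ then $U(\omega')\supset U(\omega)$.
\end{lemma}

\begin{proof}
In either case, every $y$ with $\dist(y,Q)\leq2\sqrt d$ is within $\sqrt d$ of a point of $\omega$. The points of $\omega$ closest to $y$ therefore lie in $Q^*$. So $y\in U(\omega)$ on $G^+$, and $y\notin U(\omega)$ on $G^-$.

Now suppose $\dist(x,Q)>2\sqrt d$. On a shortest path from $x$ to $Q$, take the point $y$ with $\dist(y,Q)=2\sqrt d$, and take a point $z$ of $\omega$ within $\sqrt d$ of $y$. Then $z\notin Q$ and $|x-z|<\dist(x,Q)$. Hence $x$ has the same closest points in $\omega$ and in $\omega'$, and it belongs to both red regions or to neither.
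\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:influence}]
Fix $Q$. The events $X^+=\{\pi_Q>0\}$ and $X^-=\{\pi_Q=1\}$ are increasing, and $I_Q(X)=\P(X^+)-\P(X^-)$. By Lemma~\ref{lem:shield}, $X^+\cap G^+\subset X$ and $X\cap G^-\subset X^-$. Since $G^+$ is increasing and $G^-$ is decreasing, the Harris inequality gives
\[\P(X\cap G^+)\geq\P(X^+)\P(G^+),\qquad \P(X\cap G^-)\leq\P(X^-)\P(G^-).\]
Subtracting $\P(X)\P(G^\pm)$ and using $\P(G^\pm)\geq a^m$, we obtain
\[a^m I_Q(X)\leq\Cov(\one_X,\one_{G^+}-\one_{G^-}).\]
Set $Y_Q=|R\cap Q^*|-|B\cap Q^*|$. Adding a red point or deleting a blue point in $Q^*$ raises $Y_Q$ by one, and changes each of $\one_{G^\pm}$ by at most one. So $2Y_Q-(\one_{G^+}-\one_{G^-})$ is increasing. By the Harris inequality again (a comparison of covariances in the manner of~\cite{Newman}),
\[a^m I_Q(X)\leq 2\Cov(\one_X,Y_Q).\]
Sum over $Q$, and note that $\sum_QY_Q=m(|R|-|B|)$.
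\end{proof}

\section{Asymptotics of fragile points}\label{sec:fragile}

We set
\[\eta=L^{-(d+3)^2},\qquad\delta=\eta^3,\qquad M=L^2,\qquad k=\lceil L\rceil,\qquad K=2^{d+2}k.\]
For a nonempty affinely independent set $\tau$, let $\Gamma(\tau)$ be the smallest $(d-1)$-sphere through $\tau$. When $|\tau|=1$ this is a single point. We need only one notion of degeneracy.

\begin{definition}[Fragile point]
Let $Y\subset\T$ be finite and in general position. A point $z\in Y$ is \textbf{fragile in $Y$} if $\dist(z,\Gamma(\tau))\leq\eta$ for some $\tau\subset Y\setminus\{z\}$ with $1\leq|\tau|\leq d+1$ whose points lie within $3L$ of $z$. We call $\tau$ a \textbf{witness} for $z$.
\end{definition}

\begin{lemma}\label{lem:fragile}
Let $Z^*$ be a Poisson process of intensity $M$ on $\T$. With probability $1-o(1)$, every cube contains between $2^{-d-1}M$ and $2M$ points of $Z^*$, and fewer than $K$ of them are fragile in $Z^*$.
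\end{lemma}

\begin{proof}
By Chernoff's bound, the first assertion fails with probability $O(N^de^{-cL^2})$. When it holds, at most $L^{d+3}$ points lie within $3L$ of any cube.

Fix a cube $Q$. For a finite set $Y$, let $E(Y)$ be the part of $Q$ within distance $\eta$ of a sphere $\Gamma(\tau)$, where $\tau$ ranges over the affinely independent sets of points of $Y$ within $3L$ of $Q$. If $Y$ has more than $L^{d+3}$ such points, put $E(Y)=\varnothing$ instead. By convexity, any sphere meets $Q$ in area at most $2d$, so its $\eta$-neighborhood meets $Q$ in volume at most $4d\eta$. Thus, for every $Y$,
\[M\vol E(Y)\leq 4d\eta\,M L^{(d+3)(d+1)}\leq 1/L.\]

Suppose that the first assertion holds and that $Q$ contains $K$ fragile points. Choose a witness for each, and toss a fair coin for every point of $Z^*$. With probability at least $2^{-d-2}$, a given fragile point gets heads while its whole witness gets tails. For some outcome this happens to at least $k$ of the $K$ points. So there are distinct $z_1,\dots,z_k\in Z^*$ that all lie in $E(Z^*\setminus\{z_1,\dots,z_k\})$. By the multivariate Mecke formula~\cite[Theorem~4.4]{LP}, the expected number of such ordered tuples is
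\[\E\bigl[(M\vol E(Z^*))^k\bigr]\leq L^{-k}=o(N^{-d}).\]
A union bound over the cubes completes the proof.
\end{proof}

\section{Topology of the red region}\label{sec:topology}

This section is deterministic. Its result allows any number of fragile points outside $W$.

\begin{proposition}\label{prop:stable}
Let $Z$ be $L$-dense and in general position. If no point of $W\subset Z$ is fragile in $Z$, then $W$ is $\delta$-good.
\end{proposition}

We may assume that $W$ and $B=Z\setminus W$ are nonempty. Let $\kappa=5L\delta$, and say that $z\in Z$ is \textbf{near} $x$ if $|x-z|^2\leq\dist(x,Z)^2+\kappa$.

\begin{lemma}\label{lem:field}
Under the hypotheses of Proposition~\ref{prop:stable}, there is a smooth vector field $v$ on $\T$ with $|v|\leq1$ such that $v(x)\cdot(w-b)>2\delta$ whenever $w\in W$ and $b\in B$ are near $x$.
\end{lemma}

\begin{proof}
If $y$ is close enough to $x$, every point near $y$ is also near $x$. The condition on $v(x)$ is convex. So, by a partition of unity, it suffices to find a suitable vector at one point $x$, which we take as the origin. The points near $x$ have norm at most $3L/2$. We may assume that they include points of both $W$ and $B$.

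Consider the convex hull of the near points of $W$ and that of the near points of $B$. If the hulls are more than $2\delta$ apart, the unit vector along a shortest segment between them works. Otherwise there are probability vectors $(\alpha_w)$ and $(\beta_b)$ on the near points with
\[u=\sum\alpha_ww-\sum\beta_bb,\qquad|u|\leq2\delta.\]
Apply Carath\'eodory's theorem to the cone in $\R^{d+2}$ generated by the vectors $(w,1,0)$ and $(-b,0,1)$. It lets us assume that at most $d+2$ coefficients are nonzero. Some $z\in W$ then has $\alpha_z\geq1/(d+1)$. Let $\tau$ consist of the other points with nonzero coefficients. We show that $\tau$ is a witness for $z$, which is a contradiction.

Let $\Gamma(\tau)$ have center $o$ and radius $s$, so that $|o|\leq s+2L$. The function $h(y)=|y-o|^2-s^2$ vanishes on $\tau$. Therefore
\[\alpha_zh(z)=\sum\alpha_wh(w)-\sum\beta_bh(b)=\sum\alpha_w|w|^2-\sum\beta_b|b|^2-2\,o\cdot u.\]
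The squared norms of near points differ by at most $\kappa$, so
\[|h(z)|\leq(d+1)(\kappa+4\delta|o|)\leq CL\eta^3\max(1,s).\]
On the other hand, if $t=\dist(z,\Gamma(\tau))$ exceeded $\eta$, we would have
\[|h(z)|=t\,(|z-o|+s)\geq t\max(t,s)\geq\eta^2\max(1,s).\]
Since $L\eta\to0$, we conclude that $t\leq\eta$.
\end{proof}

We now slide one boundary onto the other along $v$, as in the critical point theory of distance functions~\cite{GS}.

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Let $\zeta$ be a $\delta$-perturbation, and put
\[g(x)=\dist(x,W)^2-\dist(x,B)^2,\qquad\tilde g(x)=\dist(x,\zeta W)^2-\dist(x,\zeta B)^2.\]
We must map $\{g\leq0\}$ onto $\{\tilde g\leq0\}$. If $\zeta(z)$ is a closest point of $\zeta(Z)$ to $x$, then $|x-z|<\dist(x,Z)+2\delta$, and hence
\begin{equation}\label{eq:near}
|x-z|^2<\dist(x,Z)^2+\kappa.
\end{equation}
It follows that $\tilde g>0$ where $g\geq\kappa$, and $\tilde g<0$ where $g\leq-\kappa$.

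At a point $x$ of $\Omega=\{|g|\leq\kappa\}$, the closest points of $W$ and of $B$ are near $x$. By~\eqref{eq:derivative} and Lemma~\ref{lem:field}, $g$ decreases along the flow of $v$ at rate at least $4\delta$ throughout $\Omega$. So $\Omega$ is a disjoint union of flow segments, on each of which $g$ falls strictly from $\kappa$ to $-\kappa$. The time needed to reach a given level is bounded and has a closed graph, so it is continuous. We may thus identify $\Omega$ homeomorphically with $\Sigma\times[-\kappa,\kappa]$, where $\Sigma=\{g=0\}$ labels the segments and the second coordinate is $g$.

At a zero $x$ of $\tilde g$, each one-sided derivative of $\tilde g$ along the flow equals $-2v(x)\cdot(\zeta(w)-\zeta(b))$, where $w$ and $b$ are near $x$ by~\eqref{eq:near}. This is negative by Lemma~\ref{lem:field}. Hence $\tilde g$ vanishes exactly once on the segment labeled $y\in\Sigma$, say at level $\theta(y)\in(-\kappa,\kappa)$, and it is negative exactly at the lower levels. The graph of $\theta$ is compact, so $\theta$ is continuous.

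On that segment, let $\bar\zeta$ fix the levels $\pm\kappa$, send $0$ to $\theta(y)$, and be linear in between. Outside $\Omega$, let $\bar\zeta$ be the identity. This is the required homeomorphism.
\end{proof}

The map $\bar\zeta$ is isotopic to the identity. It can also be made to extend $\zeta$. Indeed, $\dist(W,B)>\eta$, so the open $\delta$-balls about the points of $Z$ miss $\Omega$. As $d\geq2$, we can follow $\bar\zeta$ by an isotopy supported in their union that takes each $z$ to $\zeta(z)$.

\section{Constructing the coupling}\label{sec:coupling}

If $p=0$ we may take $W=\varnothing$ in Theorem~\ref{thm:coupling}, and if $p+\epsilon=1$ we may take $W=Z_2$. So assume that $0<p<p+\epsilon<1$.

Condition on the process $Z^*$ of Lemma~\ref{lem:fragile}, and let $D$ be its set of fragile points. For $t\in[0,1]$, define a product model $\mu_t$ on the sites $Z^*$. Each site is present with probability $1/M$, and a present site $z$ is red with probability
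\[q_z(t)=\begin{cases}p+t\epsilon&z\notin D,\\(1-t)p&z\in D,\end{cases}\]
and blue otherwise.

\begin{lemma}\label{lem:domination}
If $N$ is large in terms of $d,p,\epsilon$, and $Z^*$ satisfies the conclusion of Lemma~\ref{lem:fragile}, then $\mu_0(X)\leq\mu_1(X)$ for every monotone event $X$.
\end{lemma}

\begin{proof}
Let $0<t<1$. Each cube has at most $2M$ sites, and at least $2^{-d-2}M$ of them are outside $D$. The probability that exactly one of its sites is present, and that this site is red, is therefore at least
\[2^{-d-2}M\cdot\frac pM\Bigl(1-\frac1M\Bigr)^{2M}\geq2^{-d-6}p.\]
The same holds for blue, with $1-p-\epsilon$ in place of $p$. So Proposition~\ref{prop:influence} applies to $\mu_t$, with a constant $C_1=C_1(d,p,\epsilon)$.

Let $\sigma_z$ be $-1$, $0$, or $1$ according as $z$ is blue, absent, or red. Put $\varphi_z(j)=\mu_t(X\mid\sigma_z=j)$, which is nondecreasing in $j$, and $\Delta_z=\varphi_z(1)-\varphi_z(-1)$. Every state of the sites in a cube $Q$ has positive probability. Hence these sites can affect $X$ only when $0<\pi_Q<1$, and $\Delta_z\leq I_Q(X)$ for $z\in Q$. Also, as $\sigma_z\neq0$ has probability $1/M$,
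\[\Cov(\one_X,\sigma_z)=\E\bigl[(\varphi_z(\sigma_z)-\varphi_z(0))(\sigma_z-\E\sigma_z)\bigr]\leq2\Delta_z/M.\]
Since $|R|-|B|=\sum_z\sigma_z$, Proposition~\ref{prop:influence} yields
\[\sum_{z\in D}\Delta_z\leq K\sum_QI_Q(X)\leq\frac{2C_1K}M\sum_{z\in Z^*}\Delta_z.\]
Consequently,
\[M\frac{d}{dt}\mu_t(X)=\sum_{z\in Z^*}q_z'(t)\Delta_z=\epsilon\sum_{z\in Z^*}\Delta_z-(p+\epsilon)\sum_{z\in D}\Delta_z\geq\Bigl(\epsilon-\frac{2C_1K}M\Bigr)\sum_{z\in Z^*}\Delta_z.\]
This is nonnegative for large $N$, because $K/M=O(1/L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Sample $Z^*$, and suppose that it satisfies the conclusion of Lemma~\ref{lem:fragile}. Order the configurations on $Z^*$ by inclusion of their red regions. Lemma~\ref{lem:domination} and Theorem~\ref{thm:strassen} give a coupling of $\omega_0\sim\mu_0$ and $\omega_1\sim\mu_1$ with $U(\omega_0)\subset U(\omega_1)$. Once the sites are enumerated, this coupling can be chosen to depend only on $D$ and on the finite preorder, so it is measurable in $Z^*$. For any other $Z^*$, sample $\omega_0$ and $\omega_1$ independently.

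Let $Z_1$ and $R_1$ be the present sites and the red sites of $\omega_0$. Let $Z_2$ and $W$ be the present sites and the red sites of $\omega_1$, and note that $W\cap D=\varnothing$. Form $R_2$ by adding to $W$ each point of $Z_2\cap D$ independently with probability $p+\epsilon$. Given $Z^*$, each of $(Z_1,R_1)$ and $(Z_2,R_2)$ is an independent $1/M$-thinning of $Z^*$, colored independently with parameter $p$ or $p+\epsilon$ respectively. So both are Voronoi percolations with the required parameters.

With probability $1-o(1)$ we have $U(R_1,Z_1)\subset U(W,Z_2)\subset U(R_2,Z_2)$, and $Z_2$ is $L$-dense and in general position. A point that is fragile in $Z_2$ is fragile in $Z^*$, so $W$ contains no such point. By Proposition~\ref{prop:stable}, $W$ is $\delta$-good.
\end{proof}

\section{Giant cycles at $d=2i$}\label{sec:giant}

\subsection{Duality and symmetry}
The first lemma is the duality of Bobrowski and Skraba~\cite{BS1}, and the second is due to Duncan, Kahle, and Schweinhart~\cite{DKS}. We include their short proofs.

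\begin{lemma}\label{lem:duality}
If $Z$ is $L$-dense and in general position, then
\[\dim V_i(U(R,Z))+\dim V_{d-i}(U(B,Z))=\binom di.\]
\end{lemma}

\begin{proof}
We may assume that both colors occur. Let $P=U(B,Z)$, a compact polyhedron. Poincar\'e duality~\cite[Theorem~3.44]{Hatcher} identifies the map $H_i(\T)\to H_i(\T,\T\setminus P)$ with the restriction $H^{d-i}(\T)\to H^{d-i}(P)$, whose rank is $\dim V_{d-i}(P)$. By exactness, its kernel is $V_i(\T\setminus P)$.

It remains to compare $\T\setminus P=\{g<0\}$ with $U(R,Z)=\{g\leq0\}$. The points of $Z$ closest to any $x$ are affinely independent. So some vector $v$ satisfies $v\cdot(r-b)>0$ for all red $r$ and blue $b$ among them. A partition of unity gives a smooth vector field with this property. By~\eqref{eq:derivative}, $g$ is strictly decreasing along its flow at each zero of $g$. The time-one map, which is homotopic to the identity, therefore sends $\{g\leq0\}$ into $\{g<0\}$. Hence the two sets have the same $V_i$.
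\end{proof}

\begin{lemma}\label{lem:symmetry}
If $\operatorname{char}\F\neq2$, then $\P_p(S)\geq c\,\P_p(A)^{C}$.
\end{lemma}

\begin{proof}
Let $G$ be the group of signed permutations of the coordinates. It preserves $\P_p$ and acts on $H_i(\T)=\Lambda^i\F^d$, which has the standard basis $(e_J)_{|J|=i}$. Write $\rho_j$ for the reflection in the $j$th coordinate. The operator $\prod_{j\in J}\frac{1-\rho_j}2\prod_{j\notin J}\frac{1+\rho_j}2$ is the coordinate projection onto $\F e_J$. So a nonzero invariant subspace contains some $e_J$, and by permuting coordinates it contains them all.

Let $1\leq\ell<\binom di$, and choose one representative from each $G$-orbit of $\ell$-dimensional subspaces. Let $X$ be the monotone event that $V=V_i(U(\omega))$ contains a representative. (It is measurable, since $V$ is defined over the prime field and so takes countably many values.) The union of the events $\gamma X$, for $\gamma\in G$, is $\{\dim V\geq\ell\}$. On their intersection we have $\dim V>\ell$. Otherwise every $\gamma^{-1}V$ would be a representative, and $V$ would be invariant. By the Harris inequality,
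\[\P_p(\dim V\geq\ell+1)\geq\P_p(X)^{|G|}\geq\bigl(\P_p(\dim V\geq\ell)/|G|\bigr)^{|G|}.\]
Iterate from $\ell=1$.
\end{proof}

\subsection{The transition}
We use the symmetry argument of Friedgut and Kalai~\cite{FK}, with whole cubes as the coordinates.

\begin{corollary}\label{cor:sharp}
Let $X$ be monotone and invariant under translations, and let $f(p)=\P_p(X)$. For $1/4\leq p\leq3/4$,
\[f'(p)\geq c\,f(p)(1-f(p))\log N.\]
\end{corollary}

\begin{proof}
Given $Z$, a coloring has probability $p^{|R|}(1-p)^{|B|}$. Differentiating under the expectation, which is justified since $|Z|$ is integrable, gives
\[f'(p)=\Cov\Bigl(\one_X,\frac{|R|}p-\frac{|B|}{1-p}\Bigr)\geq\Cov\bigl(\one_X,|R|-|B|\bigr).\]
The inequality holds by Harris, because the difference of the second arguments is increasing. Proposition~\ref{prop:influence} applies with $a=2^{-d-2}/e$, so $f'(p)\geq c\sum_QI_Q(X)$. All $n\geq N^d$ cubes have the same influence, and Theorem~\ref{thm:bkkkl} finishes the proof.
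\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:giant}]
The blue region is a Voronoi percolation with parameter $1-p$. Since $d=2i$, Lemma~\ref{lem:duality} shows that, outside an event of probability $o(1)$, the red region satisfies $A$ exactly when the blue region fails $S$. Thus, uniformly in $p$,
\begin{equation}\label{eq:dual}
\P_p(A)=1-\P_{1-p}(S)+o(1).
\end{equation}
As $S\subset A$, taking $p=1/2$ gives $\P_{1/2}(A)\geq1/2-o(1)$. By Lemma~\ref{lem:symmetry}, the nondecreasing function $f(p)=\P_p(S)$ is at least a positive constant for $p\geq1/2$. Corollary~\ref{cor:sharp} then gives $(1-f)'\leq-c(1-f)\log N$ on $[1/2,3/4]$. Integrating, and using monotonicity above $3/4$, we find that
\[\P_p(S)\geq1-N^{-c(p-1/2)}\qquad\text{for }1/2\leq p\leq1.\]
This proves the claim for $p>1/2$, and~\eqref{eq:dual} gives the claim for $p<1/2$.
\end{proof}

\end{document}
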